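\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\newcommand{\YY}{\mathbf Y}
\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
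\newcommand{\oL}{\overline\Lambda}

\title[Quiver varieties and framed sheaves on surfaces]{Quiver Varieties and Framed Sheaves on Arbitrary Compactified Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be a projective surface, possibly stacky along an ample divisor $D$, and with arbitrary singularities. We construct a quiver with two vertices and finitely many relations whose quiver varieties are, as schemes, the moduli spaces of torsion-free sheaves on $X$ with a good framing along $D$, for all ranks and charges at once. For a compactified Kleinian singularity we obtain a corner of the framed preprojective algebra. In that case we show that the Nakajima quiver variety in Gammelgaard's bijection is the reduced scheme underlying the moduli space, and that the moduli space itself is not reduced.
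\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The ADHM construction describes framed torsion-free sheaves on $\PP^2$ by two vector spaces, four linear maps and one equation \cite[Chapter 2]{Nak}. Gammelgaard \cite{G1} found a version of it for a Kleinian singularity $\C^2/\Gamma$. He compactified the singularity to a stack $\mathcal X$ by adding a divisor $d_\infty$, and considered the set $Y_{r,n}$ of torsion-free sheaves $\shf F$ of rank $r$ on $\mathcal X$, trivialised along $d_\infty$, with $h^1(\shf F(-d_\infty))=n$. His main theorem \cite[Theorem 1.2]{G1} is a bijection between $Y_{r,n}$ and the closed points of the Nakajima quiver variety $\MM_{\theta_0}(r,n\delta)$. The parameter $\theta_0$ is nonzero at only two vertices: the framing vertex $\infty$, and the vertex $0$ of the trivial representation.

In this paper, we remove the hypothesis that the surface is Kleinian, and we replace the bijection by an isomorphism of schemes. The surface need not be rational or normal, and it need not carry a group action.

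\begin{definition}\label{def:surface}
Let $A=\bigoplus_{k\ge0}A_k$ be a finitely generated commutative graded domain of dimension $3$ with $A_0=\C$, and let $0\ne z\in A_1$. We call
\[X=[(\Spec A\smallsetminus\{0\})/\C^\times],\qquad D=\{z=0\}\]
a \emph{compactified affine surface}, and put $U=X\smallsetminus D=\Spec A/(z-1)$ and $\OO_X(1)=\OO_X(D)$. A vector bundle $\shf W$ of constant positive rank on $D$ is \emph{good} if $\Hom(\shf W,\shf W(-k))=0$ for all $k>0$.
\end{definition}

Every integral projective surface with an effective ample Cartier divisor is of this form. So is the natural compactification $A=R[z]$ of a weighted homogeneous surface singularity $\Spec R$, and $R=\C[x,y]^\Gamma$ gives the stack $\mathcal X$. The trivial bundle is good if $D$ is reduced, if $A/zA$ is Cohen--Macaulay, or, by Mumford's vanishing theorem \cite{Mum}, if $X$ is a normal projective surface. Any semistable bundle on a smooth curve $D$ is good.

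\begin{definition}\label{def:sheaf}
A \emph{framed sheaf of type $(r,n)$} is a torsion-free coherent sheaf $\shf F$ on $X$ with an isomorphism $\shf F|_D\cong\shf W^{\oplus r}$, such that
\[h^0(X,\shf F(k))=r\sum_{l\le k}h^0(D,\shf W(l))-n\qquad(k\gg0).\]
We write $\YY_{r,n}$ for the functor of isomorphism classes of flat families of such sheaves, on schemes of finite type over $\C$.
\end{definition}

On $\mathcal X$ with the trivial framing, this $n$ equals $h^1(\shf F(-d_\infty))$, so $\YY_{r,n}(\C)=Y_{r,n}$. For a quotient $\Lambda$ of the path algebra of a quiver with vertices $\infty$ and $0$, let $\MM_{\theta_0}(\Lambda;r,n)$ be the moduli scheme of $\theta_0$-stable $\Lambda$-modules with the fixed space $\C^r$ at $\infty$ and an $n$-dimensional space at $0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a compactified affine surface and $\shf W$ a good bundle on $D$. There is an algebra $\Lambda$, given by a finite quiver with vertices $\infty,0$ and finitely many relations, such that $\Lambda/\Lambda e_\infty\Lambda=\C[U]$ and
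\[\YY_{r,n}\cong\MM_{\theta_0}(\Lambda;r,n)\qquad\text{for all }r\ge1,\ n\ge0.\]
The loops at $0$ correspond to a minimal set of generators of $A/zA$. If $A/zA$ is Gorenstein and $\shf W=\OO_D$, the only other arrows are one from $\infty$ to $0$ and one from $0$ to $\infty$.
\end{theorem}

For instance, sheaves on any integral surface in $\PP^3$, trivialised along a hyperplane section, are described by three endomorphisms of $\C^n$ and two maps $\C^r\rightleftarrows\C^n$. We define $\Lambda$ by equations of ADHM type in Definition~\ref{def:Lambda}, and give a basis for it in Proposition~\ref{prop:basis}. The proof also applies to a class of noncommutative surfaces, see Theorem~\ref{thm:general}.

For Kleinian singularities we compute $\Lambda$, and so determine the scheme structure of the moduli space.

\begin{theorem}\label{thm:klein}
Let $X=\mathcal X$ for a nontrivial finite group $\Gamma\subset\mathrm{SL}_2(\C)$, let $\shf W=\OO_{d_\infty}$, and let $r,n\ge1$.
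\begin{enumerate}
\item The algebra $\Lambda$ is the corner at $\{\infty,0\}$ of the preprojective algebra of the framed McKay quiver, with no relation imposed at $\infty$.
\item There is an isomorphism $\MM_{\theta_0}(r,n\delta)\cong(\YY_{r,n})_{\mathrm{red}}$.
\item The scheme $\YY_{r,n}$ is not reduced.
\end{enumerate}
\end{theorem}

As in \cite{G1}, Nakajima quiver varieties carry the reduced structure. Part (2) implies \cite[Theorem 1.2]{G1}. Part (3) shows that the bijection cannot be extended to an isomorphism of schemes, which was left open in \cite[Remark 1.3]{G1} and in \cite{G2}.

\begin{remark}
Some condition on $\shf W$ is needed. If $A=R[z]$, a nonzero map $\shf W\to\shf W(-k)$ with $k>0$ yields a unipotent automorphism of a framed sheaf, whereas stable modules have no automorphisms fixing $\C^r$. We do not treat framing divisors which are only nef and big, such as those on blow-ups of $\PP^2$ or on resolved singularities.
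\end{remark}

Moduli spaces of framed sheaves were constructed on smooth projective surfaces by Bruzzo and Markushevich \cite{BM}, and on $\mathcal X$ by Gammelgaard \cite{G2}. Descriptions by a fixed quiver are known for special rational surfaces, among them $[\PP^2/\Gamma]$ \cite{VV}, its noncommutative deformations \cite{BGK}, compactified ALE spaces \cite{NakALE} and the blow-up of $\PP^2$ \cite{NY}; see \cite{BLR} for a survey. These descriptions rest on monads. The embedding of \'Alvarez-C\'onsul and King \cite{AK} for semistable sheaves works on any projective scheme, but its quiver depends on the Hilbert polynomial. On the singular side, Gammelgaard and Gyenge \cite{GG} extended the bijection of \cite{G1} to noncommutative partial resolutions of $\PP^2/\Gamma$. Corners of framed McKay algebras were used to study Hilbert schemes of $\C^2/\Gamma$ in \cite{CGGS,CY}, and for Theorem~\ref{thm:klein}(2) we rely on a result of Bertsch and Gammelgaard \cite{BG} about such corners.

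Our proof uses no monads. We show that framed bundles on the formal neighbourhood of $D$ are modules over a free algebra, and then record how such a bundle extends over $U$ by a factorisation of its \v Cech differential. Gluing by factorisations goes back to MacPherson and Vilonen \cite{MV}. For the Weyl algebra, Berest and Chalykh \cite{BC} recognised the ADHM equation as the failure of an $A_\infty$-module to be strict, and our passage from modules to sheaves parallels the recollement of Berest, Chalykh and Eshmatov \cite{BCE}.

\subsection*{Conventions}
The ground field is $\C$, and unadorned $\otimes$ and $\Hom$ of vector spaces are over $\C$. Modules are left modules unless stated otherwise, and paths are composed like maps. The letter $S$ denotes a finitely generated commutative $\C$-algebra, and a \emph{fibre} is a fibre over a closed point of $\Spec S$.

\section{Preliminaries}

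In this section we define the quiver varieties, translate framed sheaves into filtered modules, and recall what we need about complete filtered rings.

\subsection{Quiver varieties with two vertices}\label{sec:quiver}
Let $\Lambda$ be a finitely generated algebra with orthogonal idempotents $e_\infty+e_0=1$. We write a module as $Z\oplus V$, with $Z$ at $\infty$ and $V$ at $0$, and call it \emph{stable} if it is generated by $Z$.

Module structures on $\C^r\oplus\C^n$ form an affine scheme of finite type, on which $\mathrm{GL}_n$ acts. Replace each arrow touching $\infty$ by its components in the basis of $\C^r$. Stability then becomes King's stability, and also semistability, for the dimension vector $(1,n)$ and the parameter $\theta_0=(-n,1)$. We let $\MM_{\theta_0}(\Lambda;r,n)$ be the GIT quotient, with its natural scheme structure. By \cite{King}, it is projective over an affine scheme and is a fine moduli space. Its $S$-points are the stable $\Lambda\otimes S$-modules $S^r\oplus V$, with $V$ projective of rank $n$ over $S$, up to isomorphisms that are the identity on $S^r$.

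\subsection{Framed modules}
Let $R=\bigcup_{k\ge0}R_{\le k}$ be a filtered algebra, not necessarily commutative, with $R_{\le-1}=0$. Put $B=\gr R$, and let $M\neq0$ be a graded $B$-module.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item $B_0$ is semisimple, and $B$ is a finite module over a central polynomial subring $O=\C[x_1,x_2]$, with $x_1,x_2$ homogeneous of positive degree.
\item $M$ is finite and free over $O$, and $M_{(s)}$ is projective over $B_{(s)}$ for $s=1,2$.
\item $L\coloneqq\End_B(M)$ vanishes in negative degrees.
\end{enumerate}
Here the subscripts $(1),(2),(12)$ denote localisation at $x_1,x_2,x_1x_2$.
\end{assumption}

\begin{definition}\label{def:module}
A \emph{framed module of type $(r,n)$ over $S$} is an $R\otimes S$-module $G$ together with
\begin{itemize}
\item an exhaustive increasing filtration $(G_{\le k})_{k\ge k_0}$, compatible with that of $R$, in which $G_{\le k}$ is a projective $S$-module of rank $r\dim M_{\le k}-n$, and
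\item an isomorphism $\phi\colon\bigoplus_{k>k_0}G_{\le k}/G_{\le k-1}\to M_{>k_0}\otimes S^r$ of graded $B\otimes S$-modules,
\end{itemize}
such that no fibre of $G$ has a nonzero finite-dimensional $R$-submodule. Increasing $k_0$ does not change the framed module.
\end{definition}

\begin{lemma}\label{lem:translate}
In the situation of Theorem~\ref{thm:main}, filter $R=A/(z-1)$ by the images of the $A_k$, and put $M=\bigoplus_kH^0(D,\shf W(k))$. Then Assumption~\ref{ass} holds, and $\shf F\mapsto\shf F(U\times\Spec S)$ identifies flat families of framed sheaves of type $(r,n)$ with framed modules of type $(r,n)$.
\end{lemma}

\begin{proof}
We have $B=A/zA$, so (1) is Noether normalisation. The bundle $\shf W$ has no nonzero subsheaf of finite support. Otherwise $\OO_D\subset\mathcal End(\shf W)$ would have one, and its twists would give nonzero maps $\shf W\to\shf W(-k)$ for some $k>0$. So $M$ is the module of sections of a vector bundle on $\Spec O\smallsetminus\{0\}$. It is therefore finite and reflexive over $O$, hence free. The $M_{(s)}$ are projective as $\shf W$ is locally free, and $L_k=\Hom(\shf W,\shf W(k))$. This gives (2) and (3).

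By Serre's correspondence, coherent sheaves on $X\times\Spec S$ are finitely generated graded $A\otimes S$-modules up to truncation, and flatness means that the pieces of large degree are projective over $S$. For a family of framed sheaves, $z$ is injective on the fibres, and hence on the family. The graded module is thus the Rees module of a filtered module $G$, and the framing is an isomorphism $\phi$ as above.

Conversely, a filtration and an isomorphism $\phi$ give a flat family such that $z$ is injective on each fibre $\shf F$, with cokernel $\shf W^{\oplus r}$. Then $\shf F$ is locally free near $D$. Its torsion is supported on a complete subvariety of $U$, so it has finite length. Hence $\shf F$ is torsion-free exactly when $\shf F(U)$ has no nonzero finite-dimensional submodule.
\end{proof}

From now on $(R,M)$ is any pair satisfying Assumption~\ref{ass}.

\subsection{Duality on the divisor}
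Put $\omega=O\,dx_1\wedge dx_2$. A finite free graded $O$-module $F$ has an exact \v Cech sequence
\begin{equation}\label{eq:cech}
0\to F\to F_{(1)}\oplus F_{(2)}\xrightarrow{\ \bar\partial\ }F_{(12)}\to H(F)\to0,\qquad\bar\partial(f_1,f_2)=f_1-f_2,
\end{equation}
and the residue pairing makes $H(F)_{-k}$ dual to $\Hom_O(F,\omega)_k$. This applies to $M$. It also applies to $L$, which is the kernel of a map of finite free $O$-modules. We set
\[N=\Hom_O(M,\omega),\qquad E=\Hom_O(L,\omega)_{>0},\]
and let $T$ be the tensor algebra of $E$ over $\C$, graded by the degrees in $E$. Note that $N$ is a right $B$-module. All of $M,N,E,T$ are bounded below, with finite-dimensional graded pieces.

\begin{lemma}\label{lem:m}
The map $m\colon N\otimes_BM\to\Hom_O(L,\omega)$ given by $m(\nu\otimes\mu)(h)=\nu(h\mu)$ has finite-dimensional kernel and cokernel. It is bijective if $M$ is projective over $B$.
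\end{lemma}

\begin{proof}
By adjunction, $\Hom_O(N\otimes_BM,\omega)=L$, and $m$ is the map to the double dual. Wherever $M$ is projective over $B$, the module $N\otimes_BM$ is a summand of a finite sum of copies of $N$, so it is projective over $O$. Thus $m$ is bijective there, and in particular away from the origin of $\Spec O$.
\end{proof}

We write $m_+\colon N\otimes_BM\to E$ for $m$ followed by the projection to positive degrees.

\subsection{Complete filtered modules}
Filtrations are increasing, exhaustive and indexed by $\mathbb Z$. The filtration degree of an element is its \emph{order}, and a map is \emph{filtered} if it does not raise the order. A space $G$ is \emph{complete} if $G=\varprojlim G/G_{\le k}$. For a vector space $Z$, placed in order $0$, we write $G\hot Z$ for the completion of $G\otimes Z$. A module over a complete ring is \emph{filtered projective} if it is a filtered direct summand of a finite sum of shifts of the ring. We use three standard facts.

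\begin{itemize}
\item[(F1)] A filtered map of complete spaces which is bijective on $\gr$ is a filtered isomorphism.
\item[(F2)] If $F$ is filtered projective and $G$ is complete, the space of module maps $F\to G$ is complete, and its $\gr$ is the space of module maps $\gr F\to\gr G$.
\item[(F3)] Every finitely generated graded projective module is the $\gr$ of a filtered projective module, since idempotents lift. By (F1) and (F2), any complete module with this $\gr$ is filtered projective.
\end{itemize}

We fix complete rings $\hat R_{(s)}$, $s\in\{1,2,12\}$, with a commutative square of filtered homomorphisms $R\to\hat R_{(1)},\hat R_{(2)}\to\hat R_{(12)}$ whose $\gr$ is the square of localisations of $B$. Microlocalisation \cite{AVV} provides such rings. Indeed, let $A$ be the Rees algebra of $R$, with Rees parameter $z$. Lifts of $x_1,x_2,x_1x_2$ are ad-nilpotent in each $A/z^lA$, so their powers form denominator sets. One inverts them, takes the graded inverse limit over $l$, and sets $z=1$. In the geometric case, the $\hat R_{(s)}$ are rings of functions on the punctured formal neighbourhood of $D$.

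\begin{lemma}\label{lem:micro}
Let $G$ be an $R\otimes S$-module with a filtration bounded below, such that $\gr G$ is finitely generated over $B\otimes S$. Then $\hat G_{(s)}\coloneqq(\hat R_{(s)}\hot S)\otimes_{R\otimes S}G$ is complete for the tensor product filtration, and $\gr\hat G_{(s)}=(\gr G)_{(s)}$.
\end{lemma}

\begin{proof}
As $B\otimes S$ is noetherian, there is a complex $F_2\to F_1\to F_0\to G\to0$ whose $\gr$ is exact, with the $F_l$ finite and filtered free. After extending scalars, the $F_l$ become complete, and $\gr$ stays exact at $F_1$ because localisation is flat. So any element of the image of $F_1$ has a preimage of the same order. This image is therefore closed, and its $\gr$ is the image of $\gr F_1$. Both claims follow.
\end{proof}

\section{The algebra \texorpdfstring{$\Lambda$}{Lambda}}

\subsection{Bundles on the formal neighbourhood}
By (F2) and (F3), we may choose complete $\hat R_{(s)}$-modules $\hat M_{(s)}$ with $\gr\hat M_{(s)}=M_{(s)}$, and filtered $\hat R_{(s)}$-linear maps $\hat M_{(s)}\to\hat M_{(12)}$ lifting the localisation maps. By (F1), these identify $\hat M_{(12)}$ with the extension of scalars of $\hat M_{(s)}$. We omit them from the notation.

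Let $(t_\alpha)$ be a homogeneous basis of $E$. Choose endomorphisms $h_\alpha$ of $\hat M_{(12)}$, of order $-\deg t_\alpha$, whose symbols $\bar h_\alpha\in L_{(12)}$ represent the dual basis of $H(L)_{<0}$. Any $T$-module $Z$ then gives a transition function
\[\gamma_Z=1+\sum_\alpha h_\alpha\otimes t_\alpha,\]
an automorphism of $\hat M_{(12)}\hot Z$. The next lemma is a form of Birkhoff factorisation.

\begin{lemma}\label{lem:birkhoff}
Let $Z=S^r$, and let $\mathcal U_{(s)}$ be the group of filtered $\hat R_{(s)}\hot S$-linear automorphisms of $\hat M_{(s)}\hot Z$ which induce the identity on $\gr$. For each $g\in\mathcal U_{(12)}$, there are unique $g_1\in\mathcal U_{(1)}$, $g_2\in\mathcal U_{(2)}$ and a unique $S$-linear action of $T$ on $Z$ such that $g_1gg_2^{-1}=\gamma_Z$.
\end{lemma}

\begin{proof}
For $k>0$ we have $L_{-k}=0$, so \eqref{eq:cech} gives
\[(L_{(12)})_{-k}=(L_{(1)})_{-k}\oplus(L_{(2)})_{-k}\oplus\bigoplus_{\deg t_\alpha=k}\C\bar h_\alpha.\]
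Suppose that the equation has been solved, uniquely, modulo terms of order $\le-k$. Alter $g_s$ by a term with symbol $\xi_s\in(L_{(s)})_{-k}\otimes\Mat_r(S)$, and alter the action of each $t_\alpha$ of degree $k$ by a matrix $\tau_\alpha$. The symbol of $g_1gg_2^{-1}-\gamma_Z$ in degree $-k$ changes by $\xi_1-\xi_2-\sum\bar h_\alpha\otimes\tau_\alpha$, so exactly one choice makes it vanish. Since $T$ is free, the matrices are subject to no relations. We conclude by induction and completeness.
\end{proof}

\subsection{The \v Cech complex}
To a $T$-module $Z$, of any dimension, we attach the $R$-linear map
\[\partial\colon C^0(Z)=(\hat M_{(1)}\oplus\hat M_{(2)})\hot Z\longrightarrow C^1(Z)=\hat M_{(12)}\hot Z\]
given by $\partial(f_1,f_2)=f_1-\gamma_Zf_2$. Its $\gr$ is $\bar\partial\otimes1$. We now split off an acyclic part.

The algebra $B_0=R_{\le0}$ is semisimple. We can therefore fix $B_0$-linear filtered identifications of $\hat M_{(s)}$ with the space of series $\sum_{k\le k_1}f_k$, where $f_k\in(M_{(s)})_k$, inducing the identity on $\gr$. We also fix graded $B_0$-linear decompositions
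\[M_{(1)}\oplus M_{(2)}=M\oplus K,\qquad M_{(12)}=H\oplus\bar\partial K,\]
so that $H\cong H(M)$. Let $K(Z)\subset C^0(Z)$ and $Q(Z)\subset C^1(Z)$ be the closures of $K\otimes Z$ and $H\otimes Z$. By (F1), the map
\begin{equation}\label{eq:split}
Q(Z)\oplus K(Z)\to C^1(Z),\qquad(f,f')\mapsto f+\partial f',
\end{equation}
is an isomorphism. Put $P(Z)=\partial^{-1}Q(Z)$. We obtain decompositions
\[C^0=P\oplus K,\qquad C^1=Q\oplus K,\qquad\partial=d\oplus1,\]
which are $B_0$-linear and natural in $Z$. Projection along $K(Z)$ and the residue pairing give natural identifications
\[P(Z)=M\otimes Z,\qquad Q(Z)=\Hom(N,Z)=\Hom_T(T\otimes N,Z).\]
The inclusion $P(Z)\subset C^0(Z)$ is filtered, and its $\gr$ is the obvious inclusion of $M\otimes Z$.

These decompositions are not $R$-linear. We write the actions of $a\in R$ on $C^0$ and $C^1$ as
\begin{equation}\label{eq:blocks}
\begin{pmatrix}a_P&\sigma_a\\ *&*\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}a_Q&*\\ \beta_a&*\end{pmatrix},
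\end{equation}
respectively, and put $c_{a,a'}=\sigma_a\beta_{a'}\colon Q\to P$.

\subsection{The equations}
\begin{definition}\label{def:Lambda}
An \emph{ADHM datum} consists of a $T$-module $Z$, a vector space $V$, and linear maps
\[\iota\colon P(Z)\to V,\qquad\pi\colon V\to Q(Z),\qquad b\colon R\to\End(V),\]
such that $b(1)=1$ and, for all $a,a'\in R$,
\begin{equation}\label{eq:adhm}
\begin{gathered}
\pi\iota=d,\qquad b(a)\iota=\iota a_P,\qquad\pi b(a)=a_Q\pi,\\
b(a)b(a')+\iota\,c_{a,a'}\,\pi=b(aa').
\end{gathered}
\end{equation}
We let $\Lambda=\Lambda(R,M)$ be the algebra whose modules are the ADHM data.
\end{definition}

Let us spell this out. Besides $e_\infty$ and $e_0=b(1)$, the generators of $\Lambda$ are loops $t\in E$ at $\infty$, loops $b(a)$ at $0$, arrows $i(\mu)\colon\infty\to0$ for $\mu\in M$, and arrows $j(\nu)\colon0\to\infty$ for $\nu\in N$. They are linear in their arguments, and the arrows act by $i(\mu)\zeta=\iota(\mu\otimes\zeta)$ and $j(\nu)v=\pi(v)(\nu)$.

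Let $q\in Q(T\otimes N)$ be the tautological element $\nu\mapsto1\otimes\nu$. By Yoneda's lemma, the natural maps $d,a_P,a_Q,c_{a,a'}$ are determined by the elements
\begin{equation}\label{eq:constants}
\begin{aligned}
d(\mu\otimes1)(\nu)&\in T,& a_P(\mu\otimes1)&\in M\otimes T,\\
(a_Qq)(\nu)&\in T\otimes N,& c_{a,a'}(q)&\in M\otimes T\otimes N.
\end{aligned}
\end{equation}
The equations \eqref{eq:adhm} say precisely that
\begin{equation}\label{eq:relations}
j(\nu)i(\mu),\qquad b(a)i(\mu),\qquad j(\nu)b(a),\qquad b(aa')-b(a)b(a')
\end{equation}
are the images of these four elements in $T$, $i(M)T$, $Tj(N)$ and $i(M)Tj(N)$. Each of these relations is a finite expression in the generators.

ADHM data arise from factorisations of $\partial$.

\begin{lemma}\label{lem:factor}
Let $C^0(Z)\xrightarrow{f}\tilde V\xrightarrow{f'}C^1(Z)$ be maps of $R$-modules with $f'f=\partial$. Put $V=f'^{-1}Q(Z)$. Then $\tilde V=V\oplus fK(Z)$, and we get an ADHM datum by letting $\iota,\pi$ be the restrictions of $f,f'$, and $b(a)$ the $V\to V$ component of $a$.
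\end{lemma}

\begin{proof}
Since $\partial=d\oplus1$, we have $\tilde V\cong V\oplus K(Z)$, with $f=\iota\oplus1$, $f'=\pi\oplus1$ and $\pi\iota=d$. By \eqref{eq:blocks}, the $R$-linearity of $f$ and $f'$ gives the second and third equations, and shows that $a$ acts on $\tilde V$ by
\[\begin{pmatrix}b(a)&\iota\sigma_a\\ \beta_a\pi&*\end{pmatrix}.\]
The upper left entry of the product of two such matrices gives the last equation.
\end{proof}

\subsection{The structure of $\Lambda$}
\begin{proposition}\label{prop:basis}
Multiplication of generators gives an isomorphism of vector spaces
\[R\ \oplus\ (\C\oplus M)\otimes T\otimes(\C\oplus N)\ \longrightarrow\ \Lambda.\]
In particular, $e_\infty\Lambda e_\infty=T$ and $\Lambda/\Lambda e_\infty\Lambda=R$.
\end{proposition}

\begin{proof}
The image is closed under multiplication by \eqref{eq:relations}, so the map is surjective. For injectivity, we treat the paths starting at $\infty$ and at $0$ separately, using Lemma~\ref{lem:factor}.

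First take $Z=T$ and $\tilde V=C^0(Z)$, so that $V=M\otimes T$. The elements $t$ and $i(\mu)t$ send $1\in Z$ to $t$ and $\mu\otimes t$.

Next take $Z=T\otimes N$ and $\tilde V=C^0(Z)\oplus R$, with $f'(f_0,a)=\partial f_0+aq$. Then $v=(0,1)$ lies in $V$. The elements $tj(\nu)$, $i(\mu)tj(\nu)$ and $b(a)$ send $v$ to $t\otimes\nu\in Z$, to $(\mu\otimes t\otimes\nu,0)$, and to an element of the form $(*,a)$. This proves injectivity.
\end{proof}

We filter $\Lambda$ by the filtration of $R$ and the total degree on the other summand.

\begin{lemma}\label{lem:leading}
This is an algebra filtration. In $\oL\coloneqq\gr\Lambda$ we have, for homogeneous $a\in B$, $\mu\in M$ and $\nu\in N$,
\begin{align*}
b(a)i(\mu)&\equiv i(a\mu)&&\bmod\ i(M)T_{>0},\\
j(\nu)b(a)&\equiv j(\nu a)&&\bmod\ T_{>0}\,j(N),\\
j(\nu)i(\mu)&\equiv-m_+(\nu\otimes\mu)&&\bmod\ T_{>0}^2.
\end{align*}
\end{lemma}

\begin{proof}
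Let $Z$ be $T$ or $T\otimes N$. Say that a series $\sum f_k$ in $\hat M_{(s)}\hot Z$ has \emph{weight} at most $w$ if $f_k\in(M_{(s)})_k\otimes Z_{\le w-k}$ for all $k$. Thus $\mu\otimes1$ has weight $\deg\mu$, and $q$ has weight $0$.

An element of $R_{\le l}$ raises the weight by at most $l$, and acts on the terms of top weight by its symbol. The map $\partial$ does not raise the weight, and acts on the terms of top weight by
\[(f_1,f_2)\mapsto\bar\partial(f_1,f_2)-\sum(\bar h_\alpha\otimes t_\alpha)f_2.\]
The inverse of \eqref{eq:split} is obtained from the inverse for $\bar\partial$ by a convergent geometric series in $\partial-\bar\partial$. Hence the projections to $P,Q,K$ do not raise the weight. So the elements \eqref{eq:constants} have degree at most that of the corresponding products \eqref{eq:relations}, which is the first claim.

Modulo $T_{>0}$, the parts of top degree of the elements \eqref{eq:constants} are computed in the complex \eqref{eq:cech} for $M$. There $d=0$, and $a_P,a_Q$ are the usual actions on $M$ and $H(M)$. This gives the first two congruences. Modulo $T_{>0}^2$, the top part of $d(\mu\otimes1)$ is the class of $-\sum\bar h_\alpha\mu\otimes t_\alpha$. Pairing with $\nu$ gives the third, because the $\bar h_\alpha$ are dual to the $t_\alpha$.
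\end{proof}

For $a\in B_0$ we have $\sigma_a=\beta_a=0$. So $\Sigma\coloneqq B_0\times\C e_\infty$ is a subalgebra of $\Lambda$, the map $b$ is $B_0$-bilinear, and $i,j$ are $B_0$-linear.

\begin{proposition}\label{prop:fp}
The algebra $\Lambda$ is finitely presented. Both $\oL$ and $\Lambda$ are generated over $\Sigma$ by lifts of the finite-dimensional spaces
\begin{equation}\label{eq:arrows}
B_{>0}/B_{>0}^2,\qquad M/B_{>0}M,\qquad N/NB_{>0},\qquad E/\im m_+.
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app}. If $B_0=\C$, the four spaces \eqref{eq:arrows} count the arrows $0\to0$, $\infty\to0$, $0\to\infty$ and $\infty\to\infty$ of the quiver.

\section{Proof of the main theorem}

We shall deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass}, the scheme $\MM_{\theta_0}(\Lambda(R,M);r,n)$ is a fine moduli space for framed modules of type $(r,n)$.
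\end{theorem}

Throughout this section $Z=S^r$. If $T$ acts $S$-linearly on $Z$, then all the natural maps constructed above are $S$-linear.

\subsection{From stable modules to framed modules}\label{sec:toG}
Let $Z\oplus V$ be an $S$-point of $\MM_{\theta_0}(\Lambda;r,n)$. Since $e_0\Lambda e_\infty=i(M)T$, stability means that $\iota$ is surjective. Put
\[G=\ker(\iota\colon M\otimes Z\to V),\qquad G_{\le k}=G\cap(M_{\le k}\otimes Z).\]
As $d=\pi\iota$, we have $G\subset\ker d=\ker\partial$. The latter is an $R$-submodule of $C^0(Z)$, on which $a$ acts by $a_P$. The second equation in \eqref{eq:adhm} therefore shows that $G$ is an $R\otimes S$-submodule of $C^0(Z)$.

For $k\gg0$, the module $M_{\le k}\otimes Z$ surjects onto $V$. Hence $G_{\le k}$ is projective of rank $r\dim M_{\le k}-n$, and $\gr G=M\otimes Z$ in large degrees. This is an equality of $B\otimes S$-submodules of $\gr C^0(Z)$, and we take it as $\phi$. The construction commutes with base change, because $V$ is projective and $a_P$ is given by the universal formula \eqref{eq:constants}.

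Finally, let $S=\C$. A lift of $x_s$ raises the order of every nonzero element of $\hat M_{(s)}\hot Z$ by $\deg x_s$. So $C^0(Z)$ has no nonzero finite-dimensional submodule, and neither has $G$. Thus $G$ is a framed module of type $(r,n)$ for every $S$.

\subsection{An inverse map}
\begin{proposition}\label{prop:rigid}
Let $(G,\phi)$ be a framed module over $S$. There is a unique pair consisting of an $S$-linear action of $T$ on $Z$ and an $R\otimes S$-linear map $u\colon G\to\ker\partial\subset C^0(Z)$ which, in large degrees, is filtered and induces $\phi$.
\end{proposition}

\begin{proof}
It is enough to prove this for each fixed large $k_0$, with $G_{\le k}=0$ for $k<k_0$. By Lemma~\ref{lem:micro}, $\hat G_{(s)}$ is complete, and $\phi$ identifies its $\gr$ with $M_{(s)}\otimes Z$.

A filtered $R\otimes S$-linear map $u_s\colon G\to\hat M_{(s)}\hot Z$ inducing $\phi$ is the same as a filtered $\hat R_{(s)}\hot S$-linear map $\hat G_{(s)}\to\hat M_{(s)}\hot Z$ inducing the identity on $\gr$. By (F1) and (F2), such maps exist, are isomorphisms, and form a torsor under $\mathcal U_{(s)}$.

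Choose $u_1$ and $u_2$. By the case $s=12$, we have $u_1=gu_2$ as maps to $\hat M_{(12)}\hot Z$, for a unique $g\in\mathcal U_{(12)}$. Any other choice is of the form $(g_1u_1,g_2u_2)$, and it takes values in $\ker\partial$ if and only if $g_1gg_2^{-1}=\gamma_Z$. Now apply Lemma~\ref{lem:birkhoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G$ be a framed module over $S$. Regard the map $u$ of Proposition~\ref{prop:rigid} as a map to $P(Z)=M\otimes Z$. It satisfies $ua=a_Pu$ for $a\in R$, and it induces isomorphisms
\[G/G_{\le k}\cong(M/M_{\le k})\otimes Z\qquad(k\ge k_0).\]
On each fibre, the kernel of $u$ is therefore a finite-dimensional $R$-submodule, and so it is zero. It follows that $G_{\le k}\to M_{\le k}\otimes Z$ is split injective. Hence $u$ is injective, and $V=P(Z)/uG$ is projective of rank $n$ over $S$.

Apply Lemma~\ref{lem:factor} to $C^0(Z)\to C^0(Z)/uG\to C^1(Z)$. This makes $Z\oplus V$ a stable $\Lambda\otimes S$-module, and the construction of Section~\ref{sec:toG} takes it back to $G$.

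Conversely, start from a stable module and put $G=\ker\iota$. By the uniqueness in Proposition~\ref{prop:rigid}, the framed module $G$ determines both the action of $T$ and the inclusion $G\subset P(Z)$. So it determines $V$ and $\iota$. Since $\iota$ is surjective, the first two equations in \eqref{eq:adhm} then determine $\pi$ and $b$.

We have thus found a bijection on isomorphism classes, natural in $S$. As $u$ is unique and injective, framed modules have no nontrivial automorphisms. The bijections therefore glue over bases that are not affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:translate}, Theorem~\ref{thm:general}, and Propositions~\ref{prop:basis} and \ref{prop:fp}, noting that $B_0=\C$. If $B$ is Gorenstein and $\shf W=\OO_D$, then $M=B$, the module $N$ is a shift of $B$, and $m$ is bijective by Lemma~\ref{lem:m}. The last three spaces in \eqref{eq:arrows} then have dimensions $1,1,0$.
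\end{proof}

\section{Kleinian singularities}

\subsection{Computing the algebra}
Let $\Gamma\subset\mathrm{SL}_2(\C)$ be a finite group. It costs nothing to allow deformations and general framings. So let $\lambda$ be a central element of $\C\Gamma$ and $W\neq0$ a finite-dimensional representation of $\Gamma$. Put
\[R^\lambda=(\C\langle x,y\rangle\rtimes\Gamma)/(xy-yx-\lambda),\qquad M=\C[x,y]\otimes W.\]
Then $B=\C[x,y]\rtimes\Gamma$ by \cite{CBH}. The module $M$ is projective over $B$, and $L=(\C[x,y]\otimes\End W)^\Gamma$. So Assumption~\ref{ass} holds, with $O$ a graded Noether normalisation of $\C[x,y]^\Gamma$.

Let $\Pi$ be the algebra whose modules consist of a vector space $Z$, a $\C\langle x,y\rangle\rtimes\Gamma$-module $V$, and $\Gamma$-equivariant maps $i\colon W\otimes Z\to V$ and $j\colon V\to W\otimes Z$ with
\begin{equation}\label{eq:moment}
xy-yx+ij=\lambda.
\end{equation}
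It is Morita equivalent to the deformed preprojective algebra of the framed McKay quiver, with no relation at $\infty$. We give $x,y,i,j$ the degrees $1,1,0,2$.

\begin{proposition}\label{prop:corner}
Let $\varepsilon\in\C\Gamma$ be a nonzero idempotent, and put $\eta=\varepsilon+e_\infty$. The pair $(\varepsilon R^\lambda\varepsilon,\varepsilon M)$ satisfies Assumption~\ref{ass}, and for suitable choices in the construction,
\[\Lambda(\varepsilon R^\lambda\varepsilon,\varepsilon M)\cong\eta\Pi\eta.\]
\end{proposition}

\begin{proof}
Suppose first that $\varepsilon=1$. We have $N=W^*\otimes\C[x,y]\,dx\wedge dy$, which is generated in degree $2$. By Lemma~\ref{lem:m}, $E=N\otimes_BM$. In $\Lambda$ we have
\[[b(x),b(y)]+\iota c\pi=b(\lambda),\qquad c=c_{x,y}-c_{y,x}.\]
By the proof of Lemma~\ref{lem:leading}, $c$ is given by an element of
\[(M\otimes T\otimes N)_{\le2}=M_0\otimes N_2=\Hom(H_{-2},W),\]
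and it can be computed in the complex \eqref{eq:cech}. Let $f\in H_{-2}$. As $H_{-1}=0$, we can write $xf=\bar\partial f_x$ and $yf=\bar\partial f_y$ with $f_x,f_y\in K$. Then $c(f)=xf_y-yf_x$, so $c$ is $\Gamma$-equivariant.

Suppose that $c(f)=0$. Since $x,y$ generate the unit ideal in each $\C[x,y]_{(s)}$, there is an $f'\in M_{(1)}\oplus M_{(2)}$ with $f_x=xf'$ and $f_y=yf'$. Then $x(f-\bar\partial f')=0$, so $f=\bar\partial f'$, and hence $f=0$. As $\dim H_{-2}=\dim W$, the map $c$ is an isomorphism.

Taking $i=\iota|_{M_0\otimes Z}$ and $j=c\pi$ now gives a homomorphism $\Pi\to\Lambda$. By Proposition~\ref{prop:fp}, it maps $\Pi_{\le k}$ onto $\Lambda_{\le k}$ for every $k$. On the other hand, \eqref{eq:moment} lets us replace every word in $x,y$ by its symmetrisation, up to terms with fewer letters $x,y$ and no higher degree. So $\Pi$ is spanned, compatibly with the filtration, by the images of $B$ and of
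\[(\C\oplus\C[x,y]\otimes W)\otimes T'\otimes(\C\oplus W^*\otimes\C[x,y]).\]
Here $T'$ is the tensor algebra of $(W^*\otimes\C[x,y]\otimes W)^\Gamma$, and $W^*$ has degree $2$. Proposition~\ref{prop:basis} gives $\dim\Pi_{\le k}\le\dim\Lambda_{\le k}$. Thus $\Pi\cong\Lambda$.

Now let $\varepsilon$ be arbitrary. As $\Gamma$ acts freely on $\C^2\smallsetminus\{0\}$, every simple $B_{(s)}$-module is a regular representation of $\Gamma$. So $\varepsilon$ generates the unit ideal of $B_{(s)}$. By Morita equivalence, $\varepsilon M_{(s)}$ is projective over $\varepsilon B_{(s)}\varepsilon$, with endomorphism algebra $L_{(s)}$. Since $\varepsilon M$ is free over $O$, its endomorphism algebra is $L_{(1)}\cap L_{(2)}=L$. Hence Assumption~\ref{ass} holds, and $T$ is unchanged.

We carry out the construction with $\varepsilon\hat R_{(s)}\varepsilon$, $\varepsilon\hat M_{(s)}$, $\varepsilon K$, $\varepsilon H$ and the restrictions of the $h_\alpha$. The new \v Cech complex is $\varepsilon C^\bullet(Z)$, with the restricted decompositions. So the elements $t$, $b(\varepsilon a\varepsilon)$, $i(\varepsilon\mu)$, $j(\nu\varepsilon)$ of $\eta\Lambda(R^\lambda,M)\eta$ satisfy the relations of $\Lambda(\varepsilon R^\lambda\varepsilon,\varepsilon M)$. The resulting homomorphism is bijective by Proposition~\ref{prop:basis}, applied to both algebras.
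\end{proof}

For $\varepsilon=1$, the equations \eqref{eq:moment} are those of \cite{VV,BGK}.

\subsection{The moduli scheme of framed sheaves on $\mathcal X$}
Let $A=\C[x,y]^\Gamma[z]$. Then $X$ is covered by $\{z\ne0\}=\C^2/\Gamma$ and by
\[[((\C^2\smallsetminus\{0\})/\Gamma\times\C)/\C^\times]=[(\PP^2\smallsetminus\{o\})/\Gamma],\]
where $o$ is the origin. These are the two charts from which $\mathcal X$ is glued in \cite[Definition 3.1]{G1}, so $(X,D)=(\mathcal X,d_\infty)$.

We have $H^0(\OO_D(k))=0$ for $k<0$ and $H^1(\OO_D(k))=0$ for $k\ge0$. For a framed sheaf $\shf F$, the sequences
\[0\to\shf F(k-1)\to\shf F(k)\to\OO_D(k)^{\oplus r}\to0\]
therefore show that $H^0$ and $H^2$ of $\shf F(-1)$ vanish, and that $n=-\chi(\shf F(-1))=h^1(\shf F(-1))$. Thus $\YY_{r,n}(\C)=Y_{r,n}$.

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
(1) This is Proposition~\ref{prop:corner} with $\lambda=0$, $W$ the trivial one-dimensional representation, and $\varepsilon=|\Gamma|^{-1}\sum_{g\in\Gamma}g$.

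(2) Let $\mathbf v$ be a dimension vector of the McKay quiver with $\mathbf v_0=n$. By \cite[Theorem 1.3]{BG}, multiplying modules by $\eta$ defines a closed embedding
\[\MM_{\theta_0}(r,\mathbf v)\hookrightarrow\MM_{\theta_0}(\eta\Pi\eta;r,n)=\YY_{r,n},\]
which is bijective on closed points when the $\mathbf v_k$, $k\ne0$, are large enough. We must show that it is already surjective for $\mathbf v=n\delta$.

A $\theta_0$-polystable module is the sum of a $\theta_0$-stable module and of vertex simple modules at vertices $k\ne0,\infty$ \cite[Section 2.5]{G1}. The latter are killed by $\eta$. So every closed point of $\YY_{r,n}$ comes from a $\theta_0$-stable module, with some dimension vector $\mathbf v'$ satisfying $\mathbf v'_0=n$. We have $\mathbf v'\le n\delta$, as in \cite[Proposition A.1]{CGGS}. Indeed, for $k\ne0$, the complex $V_k\to\bigoplus_{k\to l}V_l\to V_k$ is injective on the left and surjective on the right, by stability. So the finite type Cartan matrix sends $n\delta-\mathbf v'$ to a nonnegative vector, and the inverse of this matrix has nonnegative entries. Adding vertex simple modules now gives a point of $\MM_{\theta_0}(r,n\delta)$ with the required image.

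(3) The element $ji\in e_\infty\Lambda e_\infty$ defines a regular function $\tr(ji)$ on $\YY_{r,n}$. On a $\Pi$-module it equals $-\tr(xy-yx)=0$. By (2), it is nilpotent. We show that it is nonzero on a family over $S=\C[\tau]/(\tau^2)$.

Let first $r=n=1$. The algebra $\Lambda=\eta\Pi\eta$ is nonnegatively graded. As $\Gamma$ is nontrivial, it has no linear invariants. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:leading}, $\Lambda_0$ has the basis $e_\infty,e_0,i$, we have $\Lambda_1=0$, and $\Lambda_2$ has the basis
\[j,\quad ji,\quad ij,\quad iji,\quad a,\quad ai,\]
where $a$ runs through the symmetrisations of a basis of the quadratic invariants. Let $\Lambda_0$ act on $S\oplus S$ with $i=1$. Let the first four elements of the basis of $\Lambda_2$ act by $\tau$, between the appropriate vertices. Let the remaining ones, and $\Lambda_{>2}$, act by $0$. This assignment is $\Lambda_0$-bilinear, and $\tau^2=0$, so it defines a stable $\Lambda\otimes S$-module. On it, $\tr(ji)=\tau$.

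Let $G$ be the corresponding framed module. It is flat over $S$, so it is invertible over a dense open subset of $U$. The sections vanishing at $n-1$ distinct points of this subset form a framed module $G'\subset G$ of type $(1,n)$. By the uniqueness in Proposition~\ref{prop:rigid}, $G'$ and $G$ give the same action of $T$ on $Z$. So $\tr(ji)=\tau$ for $G'$ as well. Finally, add $r-1$ copies of the module with $Z=S$ and $V=0$, on which $ji=0$. This gives an $S$-point of $\YY_{r,n}$ at which $\tr(ji)=\tau\ne0$.
\end{proof}

\begin{remark}
The function $\tr(ji)$ vanishes on every family of $\Pi$-modules. So the embedding in (2) is not an isomorphism even if the quiver variety is given its GIT scheme structure, however large $\mathbf v$ is. This gives a negative answer to the question following \cite[Theorem 1.3]{BG}.
\end{remark}

\appendix
\section{Finite presentation}\label{app}

Here we establish Proposition~\ref{prop:fp}. Some care is needed, because $M$ and $N$ may have elements of negative degree.

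Write $e=e_\infty$. By Proposition~\ref{prop:basis},
\[\oL=B\oplus(\C\oplus M)\otimes T\otimes(\C\oplus N).\]
By Lemma~\ref{lem:leading}, $j(N)i(M)\subset T_{>0}$ in $\oL$. Hence $B_{>0}$, $T_{>0}$ and the three summands involving $M$ or $N$ span an ideal $J$, with $\oL/J=\Sigma$. The three congruences of that lemma show that $J/J^2$ is the direct sum of the spaces \eqref{eq:arrows}. These are finite-dimensional, the last one by Lemma~\ref{lem:m}.

\begin{lemma}\label{lem:tor}
The space $\Tor_2^{\oL}(\Sigma,\Sigma)$ is finite-dimensional.
\end{lemma}

\begin{proof}
The modules $\oL e$ and $e\oL$ are free over $T$, and there is an exact sequence of bimodules
\[0\to\oL e\otimes_Te\oL\to\oL\to B\to0.\]
Write $\C_\infty$ for the summand $\C e$ of $\Sigma$. Tensoring the sequence with the summands of $\Sigma$, and using Lemma~\ref{lem:leading}, we get
\[B\Lot_{\oL}B_0=B_0=B_0\Lot_{\oL}B,\qquad B\Lot_{\oL}\C_\infty=M[1],\qquad\C_\infty\Lot_{\oL}B=N[1].\]
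For a right module $Y'$ and a left module $Y$, the sequence also gives a triangle
\[Y'e\Lot_TeY\to Y'\Lot_{\oL}Y\to(Y'\Lot_{\oL}B)\Lot_B(B\Lot_{\oL}Y).\]
So three of the four components of $\Tor_2^{\oL}(\Sigma,\Sigma)$ are $\Tor_2^B(B_0,B_0)$, $\Tor_1^B(B_0,M)$ and $\Tor_1^B(N,B_0)$. They are finite-dimensional because $B$ is noetherian. As $T$ is free, the fourth lies in an exact sequence of graded spaces
\[0\to\Tor_2^{\oL}(\C_\infty,\C_\infty)\to N\otimes_BM\to E\to\Tor_1^{\oL}(\C_\infty,\C_\infty)\to0.\]
The last term is $e(J/J^2)e$, which vanishes in large degrees. By Lemma~\ref{lem:m}, the two middle terms have the same finite dimension in each large degree. Hence the first term vanishes in large degrees, and so it is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fp}]
Consider paths whose letters are homogeneous elements of $B_{>0}$, $M$, $N$ or $E$. Call a path $j(\nu)b(a_1)\cdots b(a_l)i(\mu)$, with $l\ge0$, \emph{short} if its degree is at most $0$. A short path vanishes in $\oL$, as it lies in $T_{>0}$. Any lift of it vanishes in $\Lambda$, since it lies in $T$ and has filtration degree less than $0$.

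Cut a path with no short subpath at each visit to $\infty$. Apart from at most two end pieces, every piece has positive degree. Moreover, $M$ and $N$ are bounded below, and the letters $b(a)$ have positive degree. It follows that
\begin{equation}\label{eq:long}
\parbox{0.8\textwidth}{the degrees of paths with no short subpath are bounded below, and tend to infinity with the length of the path.}
\end{equation}
In particular, for each $k$ we have $(J^l)_{\le k}=0$ for $l\gg0$.

Choose a graded $\Sigma$-subbimodule of $B_{>0}\oplus M\oplus N\oplus E$ mapping isomorphically onto $J/J^2$, and let $F$ be its tensor algebra over $\Sigma$. It is a finitely presented algebra, and by the previous paragraph it surjects onto $\oL$. Let $I_F$ be the kernel and $J_F$ the augmentation ideal of $F$. As $I_F\subset J_F^2$, we have the standard isomorphism
\[I_F/(J_FI_F+I_FJ_F)\cong\Tor_2^{\oL}(\Sigma,\Sigma).\]

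The short paths span a finite-dimensional subspace of $F$. Let $F'$ be the quotient by the ideal they generate. By \eqref{eq:long}, $F'$ is bounded below, and the powers of its augmentation ideal eventually vanish in each degree. By Lemma~\ref{lem:tor} and Nakayama's argument, the kernel of $F'\to\oL$ is generated by finitely many homogeneous elements $\rho_1,\dots,\rho_l$.

Finally, choose a $B_0$-bilinear filtered splitting $B\to R$. It gives a homomorphism $p\colon F'\to\Lambda$ whose $\gr$ is $F'\to\oL$. The filtrations are bounded below, so $p$ is surjective on each filtered piece. We can therefore add terms of lower degree to each $\rho_k$ to obtain $\tilde\rho_k\in\ker p$. The top part of any element of $\ker p$ lies in the ideal $(\rho_1,\dots,\rho_l)$, so we can lower its degree modulo $(\tilde\rho_1,\dots,\tilde\rho_l)$. This process ends because $F'$ is bounded below. Thus $\Lambda=F'/(\tilde\rho_1,\dots,\tilde\rho_l)$ is finitely presented.
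\end{proof}

\end{document}
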